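\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\DSpec}{DSpec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Short induced paths and many distinct eigenvalues]{Graphs with short induced paths that require arbitrarily many distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $G$, let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix whose nonzero off-diagonal entries correspond to the edges of $G$. This parameter is known to be bounded on trees of any fixed diameter, and to be at most four on graphs with no induced path on four vertices. We prove that, in general, $q(G)$ is not bounded by any function of the length of a longest induced path. For every $t$, we give an explicit connected graph $G$ with $q(G)>t$ and no induced path on eight vertices. These graphs are weakly chordal, and hence perfect.
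\end{abstract}

\maketitle

\section{Introduction}

The inverse eigenvalue problem of a graph asks which spectra a symmetric matrix can have when the positions of its nonzero off-diagonal entries are prescribed. Complete answers are rare, and much of the literature deals with coarser information, such as how large a multiplicity can be or how few eigenvalues can be distinct. The books~\cite{HLS,JSbook} give an account of the subject.

We write $[n]=\{1,\ldots,n\}$. For a finite simple graph $G=(V,E)$, let $\mathcal{S}(G)$ be the set of real symmetric matrices $M=(m_{uv})$, indexed by $V$, such that distinct vertices $u$ and $v$ are adjacent exactly when $m_{uv}\neq 0$. The diagonal is unrestricted. With $\DSpec(M)$ standing for the set of distinct eigenvalues of $M$, the parameter studied here is
$$q(G)=\min\{|\DSpec(M)| \colon M\in\mathcal{S}(G)\}.$$
The basic example of a graph that requires many eigenvalues is the path $P_k$ on $k$ vertices, for which $q(P_k)=k$. A graph is \emph{$P_k$-free} if it has no induced subgraph isomorphic to $P_k$.

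Among trees, long paths are the only reason for $q$ to be large. The lower bound below is due to Leal-Duarte and Johnson~\cite{LJ}, and the upper bound to Johnson and Saiago~\cite{JS}.

\begin{theorem}\label{thm:trees}
For every $d$ there is a constant $C(d)$ such that every tree $T$ of diameter $d$ satisfies $d+1\leq q(T)\leq C(d)$.
\end{theorem}

Recent work has found similar behavior in dense graphs. Following the study of threshold graphs by Fallat and Mojallal~\cite{FM}, Allem, Hoppen, Lazzarin, Sibemberg and Tura~\cite{threshold} proved that these graphs satisfy $q(G)\leq 4$; see~\cite{BFP} for another proof. Allem, F\"urer, Hoppen, Sibemberg and Trevisan~\cite{cographs} extended the bound to all cographs.

\begin{theorem}\label{thm:cographs}
Every $P_4$-free graph $G$ satisfies $q(G)\leq 4$.
\end{theorem}

Both upper bounds are special cases of a positive answer to the following question.

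\begin{question}\label{question}
Is it true that, for every $k$, the parameter $q$ is bounded on the class of $P_k$-free graphs?
\end{question}

An equivalent formulation is whether a class of graphs closed under induced subgraphs has bounded $q$ if and only if it omits some path. We have not found the question recorded in this generality, and the lower bounds that we know from the literature do not decide it. The number of vertices of a unique shortest path is a lower bound on $q(G)$~\cite{Ahmadi}, and so is $|V|/Z(G)$, where $Z(G)$ is the zero forcing number~\cite{AIM}. Neither exceeds the number of vertices of a longest induced path, because shortest paths and forcing chains are induced. Barioli and Fallat~\cite{BF} found a tree for which $q$ does exceed this number, and Kim and Shader~\cite{KS} gave an infinite family of trees with $q(T)\geq\frac98\diam(T)$. By Theorem~\ref{thm:trees}, however, no family of trees can give a negative answer.

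Our main result answers Question~\ref{question} in the negative. Recall that a graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five. Trees and cographs are weakly chordal, and weakly chordal graphs are perfect~\cite{Hayward}.

\begin{theorem}\label{thm:main}
For every positive integer $t$, there is a connected, weakly chordal, $P_8$-free graph $G_t$ such that $q(G_t)>t$.
\end{theorem}

Thus $q$ is unbounded on $P_k$-free graphs for every $k\geq 8$. Our argument does not decide the cases $k\in\{5,6,7\}$. It would also be interesting to know whether Question~\ref{question} has a positive answer for chordal graphs or for bipartite graphs.

The graph $G_t$ is made of complete multipartite layers arranged along a rooted tree. Each branch occurs in many copies, as in the branch duplications of~\cite{JS}. Given a matrix with at most $t$ distinct eigenvalues, we split these eigenvalues into two classes at each layer. For one class the eigenvectors take arbitrary values on a certain clique of the layer, and for the other they span a space of small dimension on a certain large independent set. For a single vertex, the analogous distinction is whether or not all eigenvectors vanish there. It is standard for trees~\cite{JSbook}, and a two-class partition of the spectrum at the root is carried through a recursive construction in~\cite{diminimal}. We then show that two layers joined by a particular pattern of edges cannot have the same partition. The partitions therefore behave like colors, and there are at most $2^t$ of them. A contradiction follows from the classical fact that forests cannot be colored on-line with a bounded number of colors~\cite{Bean,GL}, whose short proof we include in the form we need. The device of recording all plays of an on-line game in a single graph is known in graph coloring, see~\cite{KW}.

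The paper is organized as follows. Section~\ref{sec:tools} contains the linear algebra. In Section~\ref{sec:layered} we construct $G_t$ and prove its structural properties. In Section~\ref{sec:types} we state the technical result behind Theorem~\ref{thm:main}, namely Theorem~\ref{thm:technical}, and deduce Theorem~\ref{thm:main} from it. The technical result is proved in Section~\ref{sec:proof}, and Section~\ref{sec:example} illustrates the construction.

\section{Eigenspaces and vertex separators}\label{sec:tools}

Throughout this section, $G=(V,E)$ is a graph and $M\in\mathcal{S}(G)$. For $X,Y\subseteq V$, we write $M[X,Y]$ for the submatrix with rows in $X$ and columns in $Y$, and $M[X]=M[X,X]$. For $\lambda\in\mathbb{R}$, let $\mathcal{E}_M(\lambda)=\ker(M-\lambda I)$. This is the zero space if $\lambda$ is not an eigenvalue.

\begin{defn}
The \emph{$\lambda$-rank} of a set $X\subseteq V$ with respect to $M$ is
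$$\rho_M(\lambda,X)=\dim\{\xi|_X \colon \xi\in\mathcal{E}_M(\lambda)\}.$$
\end{defn}

Equivalently, $\rho_M(\lambda,X)$ is the dimension of the span of the linear functionals $\xi\mapsto\xi(x)$ on $\mathcal{E}_M(\lambda)$, where $x\in X$. In particular, for $J,X\subseteq V$,
\begin{equation}\label{eq:span}
\rho_M(\lambda,J\cup\{x\})=\rho_M(\lambda,J)\text{ for all }x\in X
\quad\Longrightarrow\quad \rho_M(\lambda,X)\leq\rho_M(\lambda,J).
\end{equation}

The first lemma is a standard interlacing count. It says that deleting a small set of vertices creates new eigenvalues in only a few of the remaining pieces.

\begin{lemma}\label{lem:copies}
Suppose that $\DSpec(M)\subseteq\Lambda$, where $|\Lambda|=t$. Let $V=S\cup B_1\cup\cdots\cup B_p$ be a partition with no edges between distinct sets $B_i$. Then $\DSpec(M[B_i])\subseteq\Lambda$ for all but at most $(t-1)|S|$ indices $i$.
\end{lemma}

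\begin{proof}
Let $M'=M[V\setminus S]$. The vectors in $\mathcal{E}_M(\lambda)$ that vanish on $S$ form a subspace of codimension at most $|S|$, and restriction maps this subspace injectively into $\mathcal{E}_{M'}(\lambda)$. Hence
$$\sum_{\lambda\in\Lambda}\dim\mathcal{E}_{M'}(\lambda)\geq |V|-t|S|.$$
As $M'$ has order $|V|-|S|$, at most $(t-1)|S|$ of its eigenvalues, counted with multiplicity, lie outside $\Lambda$. The result follows because $M'$ is the direct sum of the matrices $M[B_i]$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $X\subseteq B\subseteq V$, and let $N\subseteq V\setminus B$ contain every vertex outside $B$ that has a neighbor in $B$. Then, for every $\lambda\in\mathbb{R}$,
$$\rho_M(\lambda,X)\leq\rho_{M[B]}(\lambda,X)+|N|.$$
\end{lemma}

\begin{proof}
The vectors in $\mathcal{E}_M(\lambda)$ that vanish on $N$ form a subspace of codimension at most $|N|$. For such a vector $\xi$, the rows of the equation $M\xi=\lambda\xi$ indexed by $B$ say that $\xi|_B\in\mathcal{E}_{M[B]}(\lambda)$. So the restrictions of these vectors to $X$ span a space of dimension at most $\rho_{M[B]}(\lambda,X)$.
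\end{proof}

The next lemma turns information about $\lambda$-ranks into a bound on the rank of an off-diagonal block of $M$.

\begin{lemma}\label{lem:rank}
Let $B\subseteq V$, and let $J\subseteq V\setminus B$ contain every vertex outside $B$ that has a neighbor in $B$. Let $\Gamma\subseteq\Lambda$ be finite sets of real numbers such that $\DSpec(M[B])\subseteq\Lambda$ and $\rho_M(\lambda,J)=|J|$ for all $\lambda\in\Lambda\setminus\Gamma$. Then, for every $X\subseteq B$,
$$\rank M[X,J]\leq\sum_{\lambda\in\Gamma}\rho_{M[B]}(\lambda,X).$$
\end{lemma}

\begin{proof}
Fix $\lambda\in\Lambda\setminus\Gamma$ and $\eta\in\mathcal{E}_{M[B]}(\lambda)$. Extend $\eta$ by zeros to a vector $\tilde\eta\in\mathbb{R}^V$, and put $z=(M-\lambda I)\tilde\eta$. Then $z$ vanishes outside $J$, and $z|_J=M[J,B]\eta$. Since $M$ is symmetric, $z$ is orthogonal to $\mathcal{E}_M(\lambda)$. By hypothesis, the restrictions to $J$ of the vectors in $\mathcal{E}_M(\lambda)$ fill $\mathbb{R}^J$. Therefore $M[J,B]\eta=0$.

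This shows that every column of $M[B,J]$ is orthogonal to $\mathcal{E}_{M[B]}(\lambda)$ for all $\lambda\in\Lambda\setminus\Gamma$. As $\mathbb{R}^B$ is the orthogonal sum of the spaces $\mathcal{E}_{M[B]}(\lambda)$ with $\lambda\in\Lambda$, these columns lie in $\bigoplus_{\lambda\in\Gamma}\mathcal{E}_{M[B]}(\lambda)$. Restricting them to $X$ gives the inequality.
\end{proof}

To apply Lemma~\ref{lem:rank}, we need sets of full $\lambda$-rank for some eigenvalues and sets of small $\lambda$-rank for all the others. They are supplied by a pigeonhole argument.

\begin{lemma}\label{lem:selection}
Let $r,s,t$ be positive integers, let $m=(2t)^t r$, and let $\Lambda$ be a set of $t$ real numbers. Let $U_1,\ldots,U_m$ be disjoint subsets of $V$, each of size $s$. There exist $\Gamma\subseteq\Lambda$ and $J,X\subseteq V$ such that the following hold:
\begin{itemize}
\item[(a)] $J$ consists of $r$ vertices taken from distinct sets $U_a$, and $\rho_M(\lambda,J)=r$ for all $\lambda\in\Lambda\setminus\Gamma$;
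\item[(b)] $X$ is contained in one set $U_a$, $|X|\geq s/t^t$, and $\rho_M(\lambda,X)<r$ for all $\lambda\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $n_g=(2t)^{t-g}r$ for $0\leq g\leq t$. Call a set $\Gamma\subseteq\Lambda$ of size $g$ \emph{admissible} if there are at least $n_g$ indices $a$ for which $U_a$ has a subset $X_a$ with
$$|X_a|\geq s/t^g\qquad\text{and}\qquad \rho_M(\lambda,X_a)<r\ \text{ for all }\lambda\in\Gamma.$$
The empty set is admissible. Let $\Gamma$ be an admissible set of maximum size $g$, and fix $n_g$ sets $X_a$ as above. They are nonempty, and each of them satisfies~(b).

Let $J$ be a largest set with the following properties: $|J|\leq r$, the vertices of $J$ are taken from distinct sets $X_a$, and $\rho_M(\lambda,J)=|J|$ for all $\lambda\in\Lambda\setminus\Gamma$. The empty set has these properties, so $J$ exists. It remains to show that $|J|=r$.

Suppose that $|J|<r$. Then $\Gamma\neq\Lambda$, since otherwise the rank condition is void and there are $n_t=r$ sets to choose from. Hence $n_g\geq 2r$, and at least $n_g/2$ of the sets $X_a$ are disjoint from $J$. Consider one of them. By the maximality of $J$, for each $x\in X_a$ there is $\lambda\in\Lambda\setminus\Gamma$ with $\rho_M(\lambda,J\cup\{x\})=\rho_M(\lambda,J)$. A single value $\lambda_a$ serves for all $x$ in a subset $X_a'\subseteq X_a$ of size at least $|X_a|/t$. By~\eqref{eq:span},
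$$\rho_M(\lambda_a,X_a')\leq|J|<r.$$
Also, $\rho_M(\lambda,X_a')\leq\rho_M(\lambda,X_a)<r$ for all $\lambda\in\Gamma$. Finally, at least $n_g/(2t)=n_{g+1}$ of these indices $a$ have the same value $\lambda_a=\lambda^*$. Thus $\Gamma\cup\{\lambda^*\}$ is admissible, contradicting the choice of $\Gamma$.
\end{proof}

\section{Layered graphs and their induced paths}\label{sec:layered}

We first describe a recursive class of graphs whose induced paths are short, and then define $G_t$ as a member of it. We shall use the fact that complete multipartite graphs are $P_4$-free.

\begin{defn}\label{def:layered}
A graph is \emph{layered} if its vertex set has a partition into a nonempty set $S$ and sets $B_1,\ldots,B_p$, with $p\geq 0$, called \emph{branches}, such that:
\begin{itemize}
\item[(i)] $S$ induces a complete multipartite graph;
\item[(ii)] each branch induces a layered graph, and there are no edges between distinct branches;
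\item[(iii)] for each branch $B$, the vertices of $S$ that have a neighbor in $B$ form a clique;
\item[(iv)] if $v\in S$ has a neighbor in a branch $B$, then the non-neighbors of $v$ in $B$ form an independent set.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:layered}
Every layered graph is $P_8$-free and weakly chordal.
\end{prop}

\begin{proof}
We use induction on the number of vertices. The induced subgraphs to be excluded are $P_8$, the cycles of length at least five, and the complements of the cycles of length at least six (the cycle of length five is self-complementary). All of them are connected. By (ii) and the induction hypothesis, we only need to consider induced subgraphs $Q$ that meet $S$. Note that every component of $Q-S$ lies in a single branch.

\smallskip
\noindent\emph{Case 1: $Q$ is a path.} If a component of $Q-S$ had two neighbors on $Q$, they would be adjacent by (iii), and $Q$ would not be induced. Hence the vertices of $Q$ in $S$ form a subpath, which has at most three vertices by (i), and $Q-S$ has at most two components. Let $u_1\cdots u_\ell$ be one of them, with $u_1$ adjacent to a vertex $v\in S$ of $Q$. The vertices $u_2,\ldots,u_\ell$ are non-neighbors of $v$, so $\ell\leq 2$ by (iv). Thus $Q$ has at most $2+3+2=7$ vertices.

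\smallskip
\noindent\emph{Case 2: $Q$ is a cycle of length at least five.} By (i), $Q$ is not contained in $S$. Let $u_1\cdots u_\ell$ be a component of $Q-S$, and let $v,v'\in S$ be the vertices that precede and follow it on $Q$. By (iii), $v$ and $v'$ are equal or adjacent, so $V(Q)=\{v,v',u_1,\ldots,u_\ell\}$. The non-neighbors of $v$ on $Q$ then form a path with at least two vertices inside the branch of $u_1$. This contradicts (iv).

\smallskip
\noindent\emph{Case 3: $Q$ is the complement of a cycle $z_1\cdots z_n$, with $n\geq 6$.} We read indices modulo $n$. The set $R=V(Q)\setminus S$ is nonempty, since $z_1,\ldots,z_4$ induce $P_4$. We claim that $R$ is contained in a set of three consecutive vertices.

First suppose that $R$ meets two branches. Vertices in distinct branches are non-adjacent, so we may assume that $z_1$ and $z_2$ lie in distinct branches. Any other vertex of $R$ is non-adjacent to one of them, and so is $z_n$ or $z_3$. These two cannot both be in $R$, since $z_1z_3z_nz_2$ would be a path avoiding $S$. Now suppose that $R$ lies in one branch $B$. If some $z_a\in S$ has no neighbor in $B$, then $R\subseteq\{z_{a-1},z_{a+1}\}$. Otherwise $V(Q)\cap S$ is a clique by (iii). For any $z_a\in S$, the vertices $z_{a-1}$ and $z_{a+1}$ are then adjacent non-neighbors of $z_a$ in $B$, contradicting (iv). This proves the claim.

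We may therefore assume that $z_1\in R\subseteq\{z_1,z_2,z_3\}$. Then $z_4$ and $z_5$ are non-adjacent vertices of $S$, and both are adjacent to $z_1$ because $n\geq 6$. This contradicts (iii).
\end{proof}

We now fix a positive integer $t$ and construct $G_t$. Put $h=2^{2^t+1}$, $r_1=1$ and $m_1=(2t)^t$. For $2\leq j\leq h$, define
\begin{equation}\label{eq:parameters}
c_j=1+t^{t+1}(r_1+\cdots+r_{j-1}),\qquad r_j=m_{j-1}c_j,\qquad m_j=(2t)^t r_j,
\end{equation}
and let $s=c_2c_3\cdots c_h$. Note that $2\leq m_1\leq\cdots\leq m_h$. Let $H_i$ be the complete multipartite graph with vertex set $[m_i]\times[s]$ and parts $\{a\}\times[s]$, where $a\in[m_i]$.

The graph is built along a rooted tree, whose vertices we call \emph{nodes}. Each node $\nu$ has a \emph{level} $i\in[h]$, its own copy of $H_i$, and a set $D(\nu)\subseteq\{i+1,\ldots,h\}$. The vertex set $S(\nu)$ of this copy is the \emph{layer} of $\nu$, and we say that $\nu$ \emph{tests} the levels in $D(\nu)$. Each node $\nu$ other than the root also has an \emph{attachment} $K(\nu)$, which is a clique in the layer of its parent.

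\begin{defn}[The tree]\label{def:tree}
The root has level $h$ and tests no level. Nodes of level $1$ have no children. Let $\nu$ be a node of level $i\geq 2$. For every clique $K\subseteq S(\nu)$ with $r_i$ vertices and every set $D\subseteq\{i,\ldots,h\}$ of levels tested neither by $\nu$ nor by an ancestor of $\nu$, the node $\nu$ has exactly $t|S(\nu)|$ children $\omega$ with $K(\omega)=K$ and $D(\omega)=D$. These are all the children of $\nu$, and they have level $i-1$.
\end{defn}

In particular, along any path that starts at the root, each level is tested at most once.

For each $j\geq 2$ and each clique $K$ with $r_j=m_{j-1}c_j$ vertices in a layer of level $j$, fix a bijection from $K$ to $[m_{j-1}]\times[c_j]$. The image of a vertex is its \emph{tag} in $K$.

\begin{defn}[The graph]\label{def:graph}
The graph $G_t$ is obtained from the disjoint union of the copies of the graphs $H_i$, one for each node, by adding the following edges. Let $\nu$ be a node of level $i$, and let $\nu_h,\nu_{h-1},\ldots,\nu_i=\nu$ be the path from the root to $\nu$, indexed by level. For each $j>i$, consider the clique $K=K(\nu_{j-1})\subseteq S(\nu_j)$.
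\begin{itemize}
\item[(a)] If $\nu$ does not test $j$, every vertex of $K$ is joined to every vertex of $S(\nu)$.
\item[(b)] If $\nu$ tests $j$, the vertex with tag $(a,c)$ in $K$ is joined to the vertex $(a',x)$ of $S(\nu)$ if and only if $a'\neq a$ or $x\equiv c\pmod{c_j}$.
\end{itemize}
\end{defn}

For a node $\nu$, let $V(\nu)$ be the union of the layers of $\nu$ and of its descendants.

\begin{prop}\label{prop:Gt}
The following hold.
\begin{itemize}
\item[(a)] Let $\nu_h,\ldots,\nu_i$ be a path from the root, and let $i\leq\ell\leq h$. Every vertex of $V(\nu_\ell)\setminus V(\nu_i)$ that has a neighbor in $V(\nu_i)$ lies in $\bigcup_{i<j\leq\ell}K(\nu_{j-1})$.
\item[(b)] The graph $G_t$ is connected and layered.
\end{itemize}
\end{prop}

\begin{proof}
There are edges between two distinct layers only if one of the two nodes is an ancestor of the other. So a vertex as in (a) lies in $S(\nu_j)$ for some $j$ with $i<j\leq\ell$. By Definition~\ref{def:graph}, it lies in $K(\nu_{j-1})$.

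Every layer has at least two parts. Hence it induces a connected graph and, unless it belongs to the root, it is joined by an edge to the layer of its parent. So $G_t$ is connected.

We show by induction on the level $j$ of a node $\mu$ that $V(\mu)$ induces a layered graph. Take $S=S(\mu)$, and take as branches the sets $V(\nu)$, where $\nu$ is a child of $\mu$. Conditions (i) and (ii) of Definition~\ref{def:layered} hold by construction and by the induction hypothesis, and (iii) follows from part (a). For (iv), let $v\in K(\nu)$. The non-neighbors of $v$ in $V(\nu)$ belong to layers of nodes that test $j$. Within each such layer they lie in a single part, by Definition~\ref{def:graph}(b). No node that tests $j$ is an ancestor of another, so there are no edges between these layers. Hence the non-neighbors of $v$ in $V(\nu)$ form an independent set.
\end{proof}

\section{Spectral types}\label{sec:types}

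In this section and the next, we suppose that $M\in\mathcal{S}(G_t)$ has at most $t$ distinct eigenvalues, and we fix a set $\Lambda\supseteq\DSpec(M)$ of exactly $t$ real numbers. Our aim is to reach a contradiction. For a node $\nu$, write $M_\nu=M[V(\nu)]$.

Let $\nu$ be a node of level $i$. We apply Lemma~\ref{lem:selection} to $M_\nu$, with $r=r_i$ and with the $m_i$ parts of $S(\nu)$ as the sets $U_a$. This gives a set $\Gamma(\nu)\subseteq\Lambda$, a clique $J(\nu)\subseteq S(\nu)$ with $r_i$ vertices, and a subset $X(\nu)$ of one part of $S(\nu)$ with $|X(\nu)|\geq s/t^t$, such that
\begin{align}
\rho_{M_\nu}(\lambda,J(\nu))&=r_i &&\text{for all }\lambda\in\Lambda\setminus\Gamma(\nu),\label{eq:full}\\
\rho_{M_\nu}(\lambda,X(\nu))&<r_i &&\text{for all }\lambda\in\Gamma(\nu).\label{eq:small}
\end{align}
We fix one such choice for each node.

\begin{defn}
The set $\Gamma(\nu)$ is the \emph{type} of $\nu$. A path $\nu_h,\ldots,\nu_i$ from the root is a \emph{descent} if
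\begin{enumerate}
\item $\DSpec(M_{\nu_j})\subseteq\Lambda$ for $i\leq j\leq h$;
\item $K(\nu_{j-1})=J(\nu_j)$ for $i<j\leq h$.
\end{enumerate}
A level $j\in\{i,\ldots,h\}$ is \emph{available} if no node of the descent tests it.
\end{defn}

The root alone is a descent. The technical result below says that a descent may be continued by testing any available levels, and that the new type then differs from the types at all these levels.

\begin{theorem}\label{thm:technical}
Let $\nu_h,\ldots,\nu_i$ be a descent.
\begin{itemize}
\item[(i)] If $i\geq 2$ and $D$ is a set of available levels, then $\nu_i$ has a child $\nu_{i-1}$ with $D(\nu_{i-1})=D$ such that $\nu_h,\ldots,\nu_{i-1}$ is a descent.
\item[(ii)] If $\nu_i$ tests $j$, then $\Gamma(\nu_i)\neq\Gamma(\nu_j)$.
\end{itemize}
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and first derive the main result. This is the on-line coloring argument mentioned in the introduction.

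\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:layered} and~\ref{prop:Gt}, the graph $G_t$ is connected, weakly chordal and $P_8$-free. Suppose that $q(G_t)\leq t$, and let $M$ and $\Lambda$ be as above. We prove the following statement by induction on $p\geq 1$.

\begin{quote}
Every descent that ends at a level $i\geq 2^p$ can be extended, by at most $2^p-1$ nodes, to a descent with two properties. First, the new nodes test only levels smaller than $i$. Second, there are $p$ available levels smaller than $i$ whose nodes have pairwise distinct types.
\end{quote}

For $p=1$, apply Theorem~\ref{thm:technical}(i) with $D=\emptyset$.

Assume the statement for $p$, and consider a descent that ends at a level $i\geq 2^{p+1}$. The induction hypothesis gives an extension, ending at a level at least $2^p+1$, and a set $I_1$ of $p$ available levels with distinct types. Applying it again gives a further extension, ending at a level at least $2$, and a second such set $I_2$, disjoint from $I_1$. By the first property, the levels in $I_1$ are still available.

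If some type that occurs in $I_2$ does not occur in $I_1$, we add the corresponding level to $I_1$ and obtain $p+1$ levels as required. Otherwise the same $p$ types occur in $I_1$ and in $I_2$. We then use Theorem~\ref{thm:technical}(i) to append a node $\omega$ with $D(\omega)=I_2$. By Theorem~\ref{thm:technical}(ii), the type of $\omega$ does not occur in $I_2$, and hence does not occur in $I_1$. So $I_1$, together with the level of $\omega$, is a set of $p+1$ available levels with distinct types. In both cases we have added at most $2(2^p-1)+1=2^{p+1}-1$ nodes, and they test only levels smaller than $i$. This completes the induction.

Now apply the statement to the root with $p=2^t+1$, so that $h=2^p$. We obtain $2^t+1$ distinct subsets of $\Lambda$, which is impossible. Therefore $q(G_t)>t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:technical}}\label{sec:proof}

Part (i) uses the many copies of each branch. For part (ii), we estimate the rank of one block of $M$ in two ways.

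\begin{proof}[Proof of Theorem~\ref{thm:technical}]
For (i), apply Lemma~\ref{lem:copies} to $M_{\nu_i}$, with $S=S(\nu_i)$ and with the sets $V(\omega)$, where $\omega$ ranges over the children of $\nu_i$. This is allowed because $\DSpec(M_{\nu_i})\subseteq\Lambda$. At most $(t-1)|S|$ children $\omega$ fail to satisfy $\DSpec(M_\omega)\subseteq\Lambda$. By Definition~\ref{def:tree}, there are $t|S|$ children with $K(\omega)=J(\nu_i)$ and $D(\omega)=D$. At least one of them extends the descent.

For (ii), suppose that $\nu_i$ tests $j$, so that $j>i$, and that $\Gamma(\nu_i)=\Gamma(\nu_j)=\Gamma$. Put
$$J=J(\nu_j)=K(\nu_{j-1}),\qquad X=X(\nu_i),\qquad B=V(\nu_{j-1}).$$
Note that $X\subseteq V(\nu_i)\subseteq B$.

We first bound $\rank M[X,J]$ from above. By Proposition~\ref{prop:Gt}(a), every vertex of $V(\nu_j)\setminus B$ that has a neighbor in $B$ lies in $J$. We have $\DSpec(M[B])\subseteq\Lambda$ because $\nu_{j-1}$ belongs to the descent. Together with~\eqref{eq:full} for $\nu_j$, this allows us to apply Lemma~\ref{lem:rank} to the matrix $M_{\nu_j}$. We get
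\begin{equation}\label{eq:sum}
\rank M[X,J]\leq\sum_{\lambda\in\Gamma}\rho_{M[B]}(\lambda,X).
\end{equation}
By Proposition~\ref{prop:Gt}(a) again, the vertices of $B\setminus V(\nu_i)$ that have a neighbor in $V(\nu_i)$ lie in
$$N=\bigcup_{i<\ell<j}K(\nu_{\ell-1}),\qquad\text{and}\qquad |N|=\sum_{i<\ell<j}r_\ell.$$
(This set is empty if $j=i+1$.) Lemma~\ref{lem:boundary}, applied to the matrix $M[B]$ and the subset $V(\nu_i)$, and inequality~\eqref{eq:small} for $\nu_i$ give
$$\rho_{M[B]}(\lambda,X)\leq\rho_{M_{\nu_i}}(\lambda,X)+|N|\leq r_i+\cdots+r_{j-1}\qquad\text{for all }\lambda\in\Gamma.$$
Since $|\Gamma|\leq t$, it follows from~\eqref{eq:sum} and~\eqref{eq:parameters} that
\begin{equation}\label{eq:upper}
\rank M[X,J]\leq t(r_1+\cdots+r_{j-1})<\frac{c_j}{t^t}.
\end{equation}

We now bound the same rank from below, using only the positions of the nonzero entries. The set $X$ lies in a part $\{a\}\times[s]$ of $S(\nu_i)$, where $a\leq m_i\leq m_{j-1}$. Let $R$ be the set of all $c\in[c_j]$ for which $X$ contains a vertex $u_c=(a,x)$ with $x\equiv c\pmod{c_j}$. As $c_j$ divides $s$, each residue class has exactly $s/c_j$ elements in $[s]$. Since $|X|\geq s/t^t$, we have $|R|\geq c_j/t^t$.

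For $c\in R$, let $v_c$ be the vertex with tag $(a,c)$ in $J=K(\nu_{j-1})$. Because $\nu_i$ tests $j$, Definition~\ref{def:graph}(b) shows that, for $c,c'\in R$, the vertices $u_c$ and $v_{c'}$ are adjacent if and only if $c=c'$. The rows $u_c$ and the columns $v_c$ thus form a diagonal submatrix of $M[X,J]$ with nonzero diagonal entries. Hence
$$\rank M[X,J]\geq|R|\geq\frac{c_j}{t^t},$$
which contradicts~\eqref{eq:upper}.
\end{proof}

\begin{remark}
The lemmas of Section~\ref{sec:tools} hold for complex Hermitian matrices, with the same proofs. Hence every Hermitian matrix whose graph is $G_t$ also has more than $t$ distinct eigenvalues.
\end{remark}

\section{Example}\label{sec:example}

We illustrate Definition~\ref{def:graph} with the smallest parameters. For $t=1$, we have $m_1=2$, $c_2=2$ and $r_2=4$. Let $\nu$ be a node of level $1$ that tests level $2$. The block $M[K(\nu),S(\nu)]$ of any $M\in\mathcal{S}(G_1)$ has the following form, where rows are labelled by tags and $*$ denotes a nonzero entry:
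$$
\begin{array}{c|ccccc|ccccc}
 & \multicolumn{5}{c|}{\text{first part}} & \multicolumn{5}{c}{\text{second part}}\\ \hline
(1,1) & * & 0 & * & 0 & \cdots & * & * & * & * & \cdots\\
(1,2) & 0 & * & 0 & * & \cdots & * & * & * & * & \cdots\\
(2,1) & * & * & * & * & \cdots & * & 0 & * & 0 & \cdots\\
(2,2) & * & * & * & * & \cdots & 0 & * & 0 & * & \cdots
\end{array}
$$
The zeros of each row lie within one part, which keeps induced paths short. At the same time, each part contains diagonal submatrices of order $c_2$, which give the lower bound on the rank.

For every $t$, this pattern produces an induced $P_7$, so the number eight cannot be lowered for the graphs $G_t$. In a layer of level $2$, take two vertices $v,v'$ in one part and a vertex $w$ in another. Choose two children that test level $2$, whose attachments contain $v$ and $v'$, respectively, and avoid $w$. In the layer of the first child, take a non-neighbor $u_2$ of $v$ and a vertex $u_1$ in a different part from $u_2$. Choose $u_2'$ and $u_1'$ for $v'$ in the same way. Then $u_2u_1vwv'u_1'u_2'$ is an induced path.

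Finally, we estimate the order $n$ of $G_t$, which we have not tried to optimize. Let $C=3(2t)^t t^{t+1}$. From~\eqref{eq:parameters} we get $2r_{j-1}\leq r_j\leq Cr_{j-1}^2$, and hence $Cr_j\leq C^{2^{j-1}}$. So every layer has at most $L=C^{2^{h+1}}$ vertices, every node has at most $2^{L+h}tL$ children, and $n\leq hL(2^{L+h}tL)^h$. With logarithms in base two, this gives
$$q(G_t)>t\geq\log\log\log\log\log n-O(1).$$

\end{document}
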